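\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\PS}{\textsf{PSPACE}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\InSink}{\textsc{In a Sink}}
\newcommand{\NonSing}{\textsc{Has a Non-singleton Sink}}
\newcommand{\Sing}{\textsc{Has a Singleton Sink}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\post}{\mathrm{post}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\high}{\mathrm{high}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }

\title{Sharp Thresholds for the Complexity of Sink Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

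\begin{document}
\maketitle

\begin{abstract}
Mirrokni and Skopalik proved that two questions about Nash dynamics are \PS-hard in several classes of succinct games: whether a given state lies in a sink equilibrium, and whether some sink equilibrium has more than one state. We determine where this hardness begins in weighted congestion games and in anonymous games.

We show the following.
(i) For every set of delay functions, either the dynamics terminate in all weighted congestion games with these delays, or both questions are \PS-hard and the existence of a pure Nash equilibrium is \NP-hard. Hardness holds even if every player has at most two strategies, one player has weight $2$, and all others have weight $1$. For continuous delays and real weights, the only easy cases are affine delays and exponential delays with a common base.
(ii) In network congestion games both questions are \PS-complete for two players, even with a common origin and destination, an acyclic network, and delays $1$, $x$ and $x^2$.
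(iii) In anonymous games both questions are \PS-complete with two strategies, even if no player is ever indifferent.
\end{abstract}

\noindent\textbf{Keywords:} Nash dynamics, sink equilibria, weighted congestion games, anonymous games

\section{Introduction}

When the players of a game take turns improving their strategies, they need not arrive at a pure Nash equilibrium. If the moves are chosen at random, they do arrive at a \emph{sink equilibrium}, a strongly connected set of states that no improving move leaves. Goemans, Mirrokni and Vetta~\cite{GMV05} proposed these sets as a solution concept, and Fabrikant and Papadimitriou~\cite{FP08} gave the first hardness results for them. Mirrokni and Skopalik~\cite{MS09} organized the subject around three decision problems.

\head{\InSink\ problem.} The input is a game and a state. Does some sink equilibrium contain the state?

\head{\NonSing\ problem.} The input is a game. Does it have a sink equilibrium with at least two states? The answer is no exactly when random improvement converges almost surely from every start.

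\head{\Sing\ problem.} The input is a game. Does it have a pure Nash equilibrium?

\medskip
They proved the first two problems \PS-hard for weighted and player-specific congestion games, anonymous games, and other classes. Their congestion games have many players, players with many strategies, and step delays designed for the reduction. Their anonymous games have several dozen strategies and many ties. At the other extreme, weighted congestion games with affine delays have a potential function~\cite{FKS05}, so all three problems are easy for them. This leaves open which delay functions cause hardness, and how many players or strategies it takes.

\head{Our Results.}
For weighted congestion games we classify all sets of delay functions. Let $\C$ be any set of real functions on the positive integers, and write $c'(k)=c(k+1)-c(k)$. Call $\C$ \emph{tame} if there is a real number $r\notin(-1,0)$ such that
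\[
 c'(k+1)=r\,c'(k)\qquad\text{for all } c\in\C \text{ and } k\ge1 .
\]
If $\C$ is tame, every sequence of improving moves is finite (Theorem~\ref{thm:tame}). Otherwise \Sing\ is \NP-hard and the other two problems are \PS-hard (Theorems~\ref{thm:np} and~\ref{thm:weighted}). For example, each of $\{x^2\}$, $\{1/x\}$ and $\{x,2^x\}$ is hard. The hard games have at most two strategies per player, one player of weight $2$, and unit weights otherwise. Games with one strategy per player are trivial and games with equal weights have a potential~\cite{R73}, so neither restriction can be tightened. For continuous delays and real weights, the complexity jumps exactly at the boundary that Harks and Klimm~\cite{HK12} found for the existence of pure equilibria (Corollary~\ref{cor:cont}).

If strategies are listed explicitly, a game with a fixed number of players has a state graph of polynomial size. On networks this is no longer so, and we prove \PS-hardness for two players (Theorem~\ref{thm:network}). The theorem identifies the hard sets of delay functions for every fixed number of players, under the assumption that the delays are non-negative and strictly increasing and that edges of constant delay are also available. The bounds of two strategies and of two players carry over to player-specific congestion games (Corollary~\ref{cor:specific}).

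For anonymous games we lower the number of strategies to two and remove all ties (Theorem~\ref{thm:anon}). Here a player sees a single number, which changes by one in every move. The reduction has to store and address the memory of a Turing machine through this number alone. We do not revisit the market games and valid-utility games of~\cite{MS09}.

\head{Related Work.}
To our knowledge, \cite{MS09} contains the strongest earlier results on the first two problems for congestion games and anonymous games. Hardness for graphical games is shown in~\cite{FP08,HMPP24}. Engelberg et al.~\cite{EFSW13} and Jaggard et al.~\cite{JLSW17} study the related question of guaranteed convergence under asynchronous schedules.

\Sing\ is \NP-hard for weighted congestion games with step delays~\cite{DS08} and with polynomial delays~\cite{CGGPW20}, and for two-player player-specific network games~\cite{AS08}. Our Theorem~\ref{thm:np} extends the first two of these hardness statements to every set of delays that is not tame. Potentials for affine and exponential delays appear in~\cite{FKS05,PS06,HKM11}. In anonymous games with a fixed number of strategies, \Sing\ is in $\mathsf{TC}^0$~\cite{BFH07}. Liu~\cite{Liu26} recently showed that two strategies suffice for \textsf{PPAD}-hardness of computing mixed equilibria to exponential precision.

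We borrow several ideas. A clock player of different weight and a machine that restarts when a counter overflows are both used in~\cite{MS09}. Halting from every configuration is the starting point of~\cite{FP08}. That a deterministic computation may be run in both directions without changing its outcome goes back to Lewis and Papadimitriou~\cite{LP82} and underlies hardness proofs for reconfiguration problems~\cite{HD05}. Long edges that keep players on their intended paths occur in~\cite{ARV08}, and the encoding of a machine by token-moving rules is standard for Petri nets~\cite{JLL77}.

\section{Preliminaries}

\subsection{General Definitions}

\noindent\textbf{State graph.}
A \emph{state} assigns a strategy to each player. The \emph{state graph} has an arc from $S$ to $S'$ if $S'$ arises from $S$ by a move of one player that makes this player strictly better off. A \emph{sink equilibrium}, or \emph{sink}, is a strongly connected component without outgoing arcs. The singleton sinks are the pure Nash equilibria. A game has the \emph{finite improvement property} (FIP) if its state graph is acyclic. In that case all sinks are singletons, and \InSink\ only asks whether the given state is a Nash equilibrium. Our results also hold if only the arcs to best responses are kept, as in~\cite{GMV05}. This makes a difference only in Section~\ref{sec:network}, where the proof covers both versions.

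\head{Reductions.}
Fix a language $\Lang\in\PS$. Each of our \PS-hardness proofs maps a word $w$ to a game and a state $s$ that is not a Nash equilibrium, such that
\begin{itemize}
\item[(Y)] if $w\in\Lang$, a Nash equilibrium can be reached from every state;
\item[(N)] if $w\notin\Lang$, every state reachable from $s$ can reach $s$.
\end{itemize}
Under (Y) all sinks are singletons, and $s$ is in none of them. Under (N) the state $s$ lies in a non-singleton sink. Since \PS\ is closed under complement, both \InSink\ and \NonSing\ are then \PS-hard. Conversely, whenever costs are rational and can be evaluated in polynomial time, both problems are in \PS\ by Savitch's theorem.

\subsection{Definition of games}

\noindent\textbf{Congestion games.}
In a \emph{weighted congestion game}, player $i$ has a weight $w_i$ and a family of strategies, each of which is a set of resources. The load $l_e$ of a resource $e$ is the total weight of its users. A player pays the sum of the delays $d_e(l_e)$ over the resources that she uses. Weights are positive integers unless we say otherwise. The game is \emph{over $\C$} if every $d_e$ belongs to $\C$. Each reduction uses a fixed finite subset of $\C$, so the presentation of $\C$ is irrelevant for hardness.

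Strategies are listed explicitly, except in \emph{network} games. There the resources are the edges of a directed graph, and the strategies of a player are the simple paths from her origin to her destination. In a \emph{player-specific} game all weights are $1$, and each player has her own delay functions.

\head{Anonymous games.}
All players have the same strategies. The utility of a player depends on her identity, her strategy, and the number of other players on each strategy. It is given as a table.

\subsection{Cube machines}

A \emph{cube machine} is a partition of $\{0,1\}^N$ into subcubes $Q_1,\dots,Q_m$, each described by fixing some coordinates. Some subcubes, and the strings in them, are declared \emph{halting}. Every other subcube $Q_t$ has an index $j(t)$, and for $z\in Q_t$ the successor $F(z)$ is $z$ with bit $j(t)$ flipped. The following normal form is routine.

\begin{lemma}\label{lem:cube}
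Given $w$, one can compute in polynomial time a cube machine and a non-halting string $z^0$ such that, if $w\in\Lang$, iterating $F$ leads from every string to a halting string, and if $w\notin\Lang$, then $z^0$ lies on a cycle of $F$.
\end{lemma}

\begin{proof}
Encode the configurations of a deterministic polynomial-space machine for $\Lang$ on input $w$ by $p$-bit strings. Let $\gamma_0$ be the initial one, and let final configurations and invalid strings be their own successors. A register holds a pair $(\gamma,k)$ with $0\le k<2^p$. An \emph{update} replaces $\gamma$ by its successor and $k$ by $k+1$, unless $k=2^p-1$, in which case it resets the register to $(\gamma_0,0)$. Repeated updates lead from every content to $(\gamma_0,0)$ and are periodic from there. The period contains an accepting $\gamma$ if and only if $w\in\Lang$.

Write a program of polynomial length whose instructions are assignments $z_j:=\varphi(z_a,z_b)$ with $a,b\ne j$, and tests ``stop if $z_a=1$''. It evaluates circuits for the update and for acceptance in scratch bits, stops if $\gamma$ is accepting, copies the updated pair to the register, and clears the scratch bits. Repeat the last instruction until there are $2^d$ instructions. Execute them cyclically, and store the current instruction number in $d$ more bits using a cyclic Gray code.

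The subcubes are obtained by fixing these $d$ bits and the at most three bits named by the current instruction. A subcube is halting if the instruction is a test that succeeds. If it is an assignment that would change $z_j$, we flip $z_j$. Otherwise we flip the bit that advances the Gray code. From every string the machine halts or reaches the first instruction. After that, each pass tests and updates the register correctly, because scratch bits are written before they are read. Let $z^0$ consist of the first instruction number, the pair $(\gamma_0,0)$, and cleared scratch bits.
\end{proof}

\section{Existence of Pure Nash Equilibria}

We begin with the easy side of the classification. Apart from the cases $r\le0$, it is known~\cite{FKS05,PS06,HKM11}.

\begin{theorem}\label{thm:tame}
If $\C$ is tame, every weighted congestion game over $\C$ has the FIP.
\end{theorem}

\begin{proof}
Let $s_i$ denote the strategy of player $i$. If $r=1$, then $d_e(k)=a_ek+b_e$. A move of player $i$ changes
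\[
 \sum_e\Big(\frac{a_e}2\Big(l_e^2+\sum_{j:\,e\in s_j}w_j^2\Big)+b_el_e\Big)
\]
by $w_i$ times the change in her cost, so there is no cycle.

If $r\notin\{0,1\}$, then $d_e(k)=a_er^k+b_e$. Put $\lambda_i=1-r^{-w_i}$. A move of player $i$ changes
\[
 \sum_e a_er^{l_e}+\sum_j\lambda_j\sum_{e\in s_j}b_e
\]
by $\lambda_i$ times the change in her cost. All $\lambda_i$ are positive if $|r|>1$, and all are negative if $0<r<1$, so again there is no cycle. If $r=-1$, then $\lambda_i$ is $2$ for odd weights and $0$ for even weights. A cycle could therefore contain only moves of players of even weight. Such moves do not change any delay, and each strictly lowers the cost of the mover, so they cannot form a cycle.

If $r=0$, all delays are constant from load $2$ on. The cost of a player of weight at least $2$ then depends only on her own strategy, so she does not move in a cycle. With these players fixed, the others play an unweighted congestion game, which has the FIP~\cite{R73}.
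\end{proof}

Call a weighted congestion game \emph{basic} if every player has at most two strategies, one player has weight $2$, and all others have weight $1$.

\begin{theorem}\label{thm:np}
If $\C$ is not tame, \Sing\ is \NP-hard for basic games over $\C$.
\end{theorem}

The proof uses a construction that we need again in the next section. It attaches a clock to a potential game. The clock runs regardless of the other players until it is stopped, and while it runs they can cross plateaus of the potential in both directions.

Let $E$ be a multilinear polynomial of degree at most two with integer coefficients in $0/1$ variables $z_v$, $v\in V$. Some of the variables, indexed by $H\subseteq V$, are designated as \emph{stop variables}. A variable is \emph{on} if it equals $1$, and $|z|$ is the number of variables that are on.

\begin{lemma}\label{lem:clock}
Suppose that $\C$ is not tame. In time polynomial in $|V|$ and the absolute values of the coefficients of $E$, one can construct a basic game over $\C$ whose states are the triples $(z,\ell,h)\in\{0,1\}^V\times\{0,1\}^2$, each bit belonging to one player, with the following properties.
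\begin{enumerate}
\item[(i)] If no stop variable is on in $z$, the four states $(z,\cdot,\cdot)$ lie on a cycle. Flipping a variable is an improving move in at least one of them if and only if the flip does not increase $E$.
\item[(ii)] The Nash equilibria are the states $(z,0,1)$ in which some stop variable is on and no flip decreases $2E(z)-|z|$.
\item[(iii)] From every state one can reach a Nash equilibrium or a state in which no stop variable is on.
\end{enumerate}
\end{lemma}

\begin{proof}
The players $z_v$ and $\ell$ have weight $1$, and $h$ has weight $2$. There is also a constant number of \emph{background players}, each with weight $1$ and a single strategy. A \emph{$(c,k)$-resource} has delay $c$ and is used by exactly $k-1$ background players.

A \emph{link} between two players consists of two new $(c,k)$-resources $e_0,e_1$. The first player uses $e_b$ in her strategy $b$. The second uses $e_b$ in her strategy $b$ if the link is straight, and in her strategy $1-b$ if it is crossed. Each of them always pays for exactly one of the two resources. Up to an additive constant, a straight link therefore charges a player some amount $\delta$ when the two strategies are equal, and a crossed link charges her $-\delta$. For two players of weight $1$ we have $\delta=c'(k)$ for both. For $\ell$ and $h$ the amounts are
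\begin{equation}\label{eq:delta}
 (\delta_\ell,\delta_h)=\big(c'(k)+c'(k+1),\;c'(k+1)\big).
\end{equation}

Since $\C$ is not tame, we can fix $c$ and $k$ with $\gamma=|c'(k)|>0$. Links add $\pm\gamma(1-z_u-z_v+2z_uz_v)$ to the costs of $z_u$ and $z_v$. A $(c,k)$-resource in one strategy of $z_v$ and a $(c,k+1)$-resource in the other add $\pm\gamma z_v$ to her cost. So we can realize any multilinear integer polynomial of degree two with even coefficients in its quadratic terms, in the sense that a flip changes the cost of the mover by $\gamma$ times the change in the polynomial. We do this for
\[
 \Phi(z,\ell)=2E(z)+(2\ell-1)|z|+W\ell\sum_{v\in H}z_v ,
\]
where $W$ is an even integer chosen below.

Some integer combination of the vectors~\eqref{eq:delta}, taken over all $c\in\C$ and $k\ge 1$, has $\delta_\ell<0<\delta_h$. This is clear if they span $\R^2$. Otherwise all pairs $(c'(k),c'(k+1))$ lie on one line through the origin. As some $c'(k)$ is nonzero, the line has the form $c'(k+1)=rc'(k)$, and as $\C$ is not tame, $-1<r<0$. Then a nonzero vector $c'(k)(1+r,r)$ or its negative has the required signs. Join $\ell$ and $h$ by $O(|V|)$ copies of this combination of links, so that $\ell$ saves $A\gamma$ by being equal to $h$, where $A>2|V|$. Choose $W=O(|V|)$ with $W>A$.

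Player $h$ always prefers to differ from $\ell$. A move of $\ell$ from $0$ to $1$ changes her cost by
\[
 \gamma\Big(2|z|+W\sum_{v\in H}z_v-(2h-1)A\Big).
\]
So $\ell$ prefers to equal $h$ if no stop variable is on, and she prefers $0$ otherwise. This gives the cycle in (i). It also gives (ii), since $\Phi(z,0)=2E(z)-|z|$.

Suppose that no stop variable is on and that a flip changes $E$ by $\Delta$. The flip changes $\Phi$ by at least $2\Delta-1$. Equality holds if it switches a variable on while $\ell=0$, or off while $\ell=1$. Since $\Delta$ is an integer, this proves the rest of (i).

For (iii), suppose that a stop variable is on. Let $\ell$ move to $0$ and then $h$ to $1$, if they are not there yet. Neither wants to move again while some stop variable is on, and every other move decreases $\Phi(z,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
We reduce from the question whether a graph has an independent set of size at least $k$. Take a variable $z_v$ for each vertex and one stop variable $y$, and let
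\[
 E=2\sum_{\text{edges }uv}z_uz_v+y\Big(k-\sum_vz_v\Big).
\]
By Lemma~\ref{lem:clock}(ii), a Nash equilibrium exists if and only if $2E-y-\sum_vz_v$ has a local minimum with $y=1$. At such a minimum the vertices that are on form an independent set $I$, because switching off an end of an edge inside $I$ would decrease $E$. Switching off $y$ changes the objective by $2(|I|-k)+1$, so $|I|\ge k$. Conversely, let $I$ be a maximum independent set with $|I|\ge k$, and switch on $I$ and $y$. Flipping a vertex increases $E$, and switching off $y$ does not decrease it. Hence this is a local minimum.
\end{proof}

\section{Sink Equilibria and Weighted Congestion Games}

The same condition on $\C$ governs the other two problems.

\begin{theorem}\label{thm:weighted}
If $\C$ is not tame, \InSink\ and \NonSing\ are \PS-hard for basic games over $\C$.
\end{theorem}

\begin{proof}
Take the cube machine of Lemma~\ref{lem:cube}. We define a polynomial $E$ whose zeros form the undirected graph of the machine, and apply Lemma~\ref{lem:clock}.

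There are variables $x_{i,0},x_{i,1}$ for each coordinate $i$ and a variable $y_t$ for each subcube $Q_t$. The stop variables are the $y_t$ of the halting subcubes. The \emph{code} of a string $z$ is the assignment in which exactly the variables $x_{i,z_i}$ are on. Let $\pi_t$ be the set of pairs $(i,b)$ such that $Q_t$ fixes coordinate $i$ to $b$, where we omit $i=j(t)$ if $Q_t$ is not halting. Let $Y_i$ be the sum of the $y_t$ over the non-halting subcubes with $j(t)=i$. Put
\[
 E=\sum_i\Big((1-Y_i)(1-x_{i,0}-x_{i,1})+2x_{i,0}x_{i,1}\Big)
  +2\sum_{t<t'}y_ty_{t'}
  +\sum_t\sum_{(i,b)\in\pi_t}y_t(1-x_{i,b}).
\]
Let $s$ consist of the code of $z^0$ and $\ell=h=0$. It is not a Nash equilibrium.

\emph{The zeros of $E$.}
The $i$th term of the first sum equals $1-Y_i$, $0$ or $1+Y_i$, according as none, one or both of $x_{i,0},x_{i,1}$ are on. If $\rho\ge2$ of the $y_t$ are on, the first sum is at least $1-\rho$ and the second is $\rho(\rho-1)$, so $E>0$. Otherwise all terms are non-negative. Hence $E\ge0$, and the zeros of $E$ are the codes together with the following assignments: exactly one $y_t$ is on, $x_{i,b}$ is on for all $(i,b)\in\pi_t$, and exactly one of $x_{i,0},x_{i,1}$ is on for every $i$, except that both may be off for $i=j(t)$.

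Consider flips that keep $E=0$. At the code of $z$, the only such flips switch on a variable $y_t$ for which $z$ agrees with $\pi_t$. If $Q_t$ is halting, this means $z\in Q_t$, and the only possible next flip switches $y_t$ off again. If $Q_t$ is not halting, then coordinate $j(t)$, and no other, can be changed before $y_t$ is switched off. Both resulting strings agree with $\pi_t$, so one of them lies in $Q_t$ and has the other as its successor. Conversely, every step from $z$ to $F(z)$ can be made in this way.

\emph{Property (N).}
Let $z^0$ lie on a cycle. Every string connected to $z^0$ by steps of $F$ in either direction eventually enters this cycle, so none of them is halting. By Lemma~\ref{lem:clock}(i) and induction, every state reachable from $s$ has $E=0$ and no stop variable on. By the same property, every flip between such states can be undone and the clock can be brought to any position. So all these states can reach $s$.

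\emph{Property (Y).}
By Lemma~\ref{lem:clock}(iii) we may start from a state with no stop variable on. By (i) we can then make any flips that do not increase $E$, until a stop variable is switched on. We reach a code in four stages.
\begin{enumerate}
\item While at least two of the $y_t$ are on, switch one off. The first sum grows by at most $1$, the second drops by at least $2$, and the third does not grow.
\item For each $i$ with $x_{i,0}=x_{i,1}=0$, switch on $x_{i,0}$. Since $Y_i\le1$, no sum grows.
\item Switch off the remaining $y_t$, if there is one. Since $x_{i,0}+x_{i,1}\ge1$ for all $i$, no sum grows.
\item For each $i$ with $x_{i,0}=x_{i,1}=1$, switch off $x_{i,1}$. This decreases $E$.
\end{enumerate}
Now follow $F$ to a string in a halting subcube $Q_t$, and switch on $y_t$. Switching it off again would leave $E$ unchanged, and every other flip would increase $E$. So once $\ell=0$ and $h=1$, we are in a Nash equilibrium by Lemma~\ref{lem:clock}(ii).
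\end{proof}

We now allow positive real weights.

\begin{corollary}\label{cor:cont}
Let $\C$ be a set of continuous functions on $[0,\infty)$. If all of them are affine, or all have the form $ae^{\phi x}+b$ with a common $\phi$, then every weighted congestion game over $\C$ has the FIP. Otherwise there is a rational $u>0$ such that Theorems~\ref{thm:np} and~\ref{thm:weighted} hold for $\C$ with the weights $u$ and $2u$ in place of $1$ and $2$.
\end{corollary}

\begin{proof}
For $r>0$ the potentials in Theorem~\ref{thm:tame} also work with real weights, which gives the first claim. Harks and Klimm~\cite{HK12} proved that for every other set $\C$ of continuous functions, some weighted congestion game over $\C$ has no pure Nash equilibrium. This property is witnessed by finitely many strict inequalities, so it survives small changes of the weights. We may thus assume that all weights are integer multiples of a rational $u>0$. By Theorem~\ref{thm:tame}, the set $\{k\mapsto c(uk):c\in\C\}$ is not tame.
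\end{proof}

\section{Sink Equilibria and Network Congestion Games}\label{sec:network}

Next we keep the number of players fixed and let the memory of the machine be stored in their paths.

\begin{theorem}\label{thm:network}
Let $\C$ consist of the constant function $1$ and any set of non-negative, strictly increasing functions.
\begin{enumerate}
\item[(a)] If there is an increasing function $c$ such that every member of $\C$ has the form $\mu c+\nu$, then all two-player games over $\C$ have the FIP. Otherwise \InSink\ and \NonSing\ are \PS-hard for two-player games over $\C$ on acyclic networks with a common origin and destination.
\item[(b)] If $\C$ is not tame, both problems are \PS-hard for three-player network games over $\C$.
\end{enumerate}
\end{theorem}

Extra players can be placed on isolated edges, so (b) and Theorem~\ref{thm:tame} settle every fixed number of players beyond two. For $\C=\{1,x,x^2\}$, the proof of (a) uses the weights $1$ and $2$.

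\begin{proof}
Suppose first that $d_e=\mu_ec+\nu_e$ for all $e$. We may take $c$ strictly increasing. The cost of player $k$ is a term that depends only on her own strategy, plus $(c(w_1+w_2)-c(w_k))\sum_{e\in s_1\cap s_2}\mu_e$. After dividing her cost by the positive factor in front of the sum, the two own terms and the common sum add up to a potential.

\emph{Two kinds of edges.}
For hardness we choose weights $w_1<w_2$ and strictly increasing functions $a,b$ for which the vectors
\[
 \alpha=\big(a(w_1+w_2)-a(w_1),\;a(w_1+w_2)-a(w_2)\big),\quad
 \beta=\big(b(w_1+w_2)-b(w_1),\;b(w_1+w_2)-b(w_2)\big)
\]
are linearly independent. They give the extra costs of the two players for sharing an edge.

In case (a), take non-constant $a,b\in\C$ such that the distinct points $(a(k),b(k))$ do not all lie on a line. Let $k+1$ be the first index whose point is off the line through the first two points. The points with indices $1$, $k$ and $k+1$ are not collinear, so $w_1=1$ and $w_2=k$ will do.

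In case (b), we may assume that the first alternative of (a) holds. Take a non-constant $c\in\C$. As $\C$ is not tame, $c'(w_3+2)/c'(w_3+1)\ne c'(2)/c'(1)$ for some integer $w_3\ge1$. Let $w_1=1$, $w_2=2$, $a=c$ and $b(x)=c(x+w_3)$. A $b$-edge will be an edge of delay $c$ that a third player of weight $w_3$ always uses.

In both cases, fix integers $p,q$ with $p\alpha+q\beta=(-A,B)$, where $A,B>0$. Both entries of $\alpha$ are positive, so we can fix a positive integer $n_0$ with $n_0\alpha=(A',B')$, where $A'>A$ and $B'>B$. Let $\kappa=1+|p|+|q|$.

\emph{The network.}
Take the cube machine of Lemma~\ref{lem:cube}. Give all strings an additional coordinate $0$ whose value is always $0$, and set $j(t)=0$ for the halting subcubes. A \emph{label} is a pair $(t,\sigma)$ with $1\le t\le m$ and $\sigma\in\{0,1\}$. For each $i\in\{0,\dots,N\}$ and each ordered pair of labels $u=(t,\sigma)$, $v=(t',\sigma')$ there is a \emph{segment} $P(i,u,v)$. It is a directed path of $a$-edges followed by $b$-edges, as listed in Figure~\ref{fig:segments}.

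\begin{figure}[ht]
\centering
\begin{tabular}{|l|l|c|c|}
\hline
kind & condition & $a$-edges & $b$-edges\\
\hline
equal & $\sigma=\sigma'$ & $\kappa$ & $\kappa$\\
special & $\sigma\ne\sigma'$ and $i=j(t')$ & $\kappa+p$ & $\kappa+q$\\
ordinary & $\sigma\ne\sigma'$ and $i\ne j(t')$ & $\kappa+n_0$ & $\kappa$\\
\hline
\end{tabular}
\caption{The segment $P(i,(t,\sigma),(t',\sigma'))$.}\label{fig:segments}
\end{figure}

For $k\in\{1,2\}$ and each $t$ there are vertices $J^k_{t,0},\dots,J^k_{t,N+1}$. All $J^k_{t,0}$ are identified to form the origin, and all $J^k_{t,N+1}$ to form the destination. Give $J^k_{t,i}$ the \emph{height} $i(4m^2+1)$, and give the $4m^2$ segments $P(i,\cdot,\cdot)$ distinct integer heights strictly between those of $J^k_{t,i}$ and $J^k_{t,i+1}$. Let $T$ be the height of the destination.

For each value $\sigma$ that coordinate $i$ takes in $Q_t$, player $k$ has a \emph{lane} from $J^k_{t,i}$ to $J^k_{t,i+1}$. The lane of player $1$ runs through the segments $P(i,(t,\sigma),v)$ for all labels $v$. The lane of player $2$ runs through the segments $P(i,u,(t,\sigma))$ for all labels $u$. A lane visits its segments in order of height. Consecutive parts of a lane are joined by \emph{connectors}, which are paths with new inner vertices. A connector that gains height $\delta$ consists of $\delta R_1$ edges of delay $a$ if it belongs to player $1$, and of $\delta R_2$ edges of delay $1$ if it belongs to player $2$. Let $Z$ be an integer of polynomial magnitude that bounds the total delay of all segments in every state. Since $a(w_1)<a(w_2)$, we can choose $R_1,R_2=O(Z)$ with
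\begin{equation}\label{eq:steer}
 R_1a(w_1)+Z<R_2<R_1a(w_2)-Z .
\end{equation}
The network is acyclic, and in case (a) it is now complete.

In case (b), let $M_1,\dots,M_K$ be the paths formed by the $b$-edges of the segments, in order of height. For $i\ge2$, add a \emph{return path} of $Z+1$ edges of delay $1$ from the end of $M_i$ to the start of $M_{i-1}$. The third player travels from the start of $M_K$ to the end of $M_1$. Only return paths lose height, so she must use all of them. Since her path is simple, she must take each one as soon as she reaches its first vertex. She therefore has exactly one strategy. It contains every $b$-edge and otherwise only return paths.

\emph{Routes.}
A \emph{route} of player $k\in\{1,2\}$ is a strategy that uses no return path and only her own connectors. It follows the lanes of one subcube $Q_t$ and chooses a value for each coordinate. So the routes of each player correspond bijectively to the strings of the machine.

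The connectors on any strategy of player $1$ or $2$ gain total height at least $T$, and those on a route gain exactly $T$. A route costs player $2$ at most $TR_2+Z$. By~\eqref{eq:steer} every other strategy costs her more, whatever player $1$ does. If player $2$ is on a route, a route costs player $1$ at most $TR_1a(w_1)+Z$, and again every other strategy costs her more.

Every route contains $m(N+1)$ equal, $m$ special and $mN$ ordinary segments. Hence all routes of a player would cost the same if the other player were absent. If player $1$ is on the route of $x\in Q_t$ and player $2$ is on the route of $y\in Q_{t'}$, they share exactly the segments $P(i,(t,x_i),(t',y_i))$. Let $\varepsilon$ be $1$ if $x$ and $y$ differ in coordinate $j(t')$ and $0$ otherwise, and let $d$ be the number of other coordinates in which they differ. Up to additive constants, the two costs are
\begin{equation}\label{eq:costs}
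 -A\varepsilon+A'd\qquad\text{and}\qquad B\varepsilon+B'd .
\end{equation}

\emph{The dynamics.}
By~\eqref{eq:costs}, player $1$ pays $-A$ if $x=F(y)$, pays $0$ if $x=y$, and pays a positive amount otherwise. Player $2$ pays $0$ if $x=y$, pays $B$ if $x=F(y)$, and pays more than $B$ otherwise. Thus $(y,y)$ is a Nash equilibrium if $y$ is halting. If $y$ is not halting, the only improving move from $(y,y)$ leads to $(F(y),y)$, and the only improving move from there leads to $(F(y),F(y))$. Both moves are best responses.

Let $s=(z^0,z^0)$. If $z^0$ lies on a cycle, (N) follows at once. For (Y), start anywhere and let players $2$, $1$ and $2$ play best responses in turn. This leads to a state $(x,x)$, from which the dynamics follow the machine until it halts.
\end{proof}

\section{Sink Equilibria and Player-Specific Congestion Games}

\begin{corollary}\label{cor:specific}
\InSink\ and \NonSing\ are \PS-complete for player-specific congestion games with non-decreasing delays and two strategies per player. They are also \PS-complete for such delays and two players on an acyclic network with a common origin and destination.
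\end{corollary}

\begin{proof}
Use the games of Theorem~\ref{thm:weighted} with $\C=\{x^2\}$ and of Theorem~\ref{thm:network}(a) with $\C=\{1,x,x^2\}$. Apart from background players, each resource is available to at most two players. Remove the background players. Let the delay of a resource for a player with one user, and with two or more users, be what she paid for it in the weighted game without and with the other player. All costs stay the same.
\end{proof}

\section{Sink Equilibria and Anonymous Games}

An anonymous game with strategies $0$ and $1$ is \emph{tie-free} if every player strictly prefers one of them in every situation.

\begin{theorem}\label{thm:anon}
\InSink\ and \NonSing\ are \PS-complete for tie-free anonymous games with two strategies and utilities in $\{0,1\}$.
\end{theorem}

Let $X$ be the set of players. We identify a state with the set $S$ of players on strategy $1$, and call $|S|$ its \emph{level}. Let $U_k$ be the set of players who prefer strategy $1$ when exactly $k-1$ others play it. The improving moves between levels $k-1$ and $k$ form \emph{step $k$}. Ascending it adds a player of $U_k\setminus S$, and descending it removes a player of $S\setminus U_k$. Every sequence $U_1,\dots,U_{|X|}$ of subsets of $X$ defines a tie-free game with utilities in $\{0,1\}$.

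We first work with a more convenient system, in which each step concerns only some of the players. A \emph{ladder} consists of
\begin{itemize}
\item a set $X$, partitioned into \emph{classes} $X_1,\dots,X_r$;
\item steps $1,\dots,L$, where step $k$ has a class $\cl(k)$ and a partition of $X_{\cl(k)}$ into sets $U_k$ and $D_k$;
\item a start set $S_0\subseteq X$ that contains at least as many elements of each class as there are steps of that class.
\end{itemize}
A position is a \emph{floor} in $\{0,\dots,L\}$ together with a set $S\subseteq X$, whose elements we call \emph{present}. Step $k$ joins floors $k-1$ and $k$. Ascending it adds an element of $U_k\setminus S$, and descending it removes an element of $D_k\cap S$. The ladder is \emph{solvable} if some walk that starts on floor $L$ with the set $S_0$ reaches floor $0$.

\begin{lemma}\label{lem:ladder}
Given $w$, one can construct in polynomial time a ladder that is solvable if and only if $w\in\Lang$.
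\end{lemma}

\begin{proof}
Take a deterministic polynomial-space Turing machine for $\Lang$ that moves its head in every step. We may assume that it enters its accepting state only on a blank first cell, and has no move from that state. A \emph{place} is a pair $(i,\gamma)$, where $i$ is a cell and $\gamma$ is a tape symbol or a pair of a state and a symbol. A configuration $C$ is a set of places, one for each cell, and we write $\chi_C$ for its characteristic vector. Let $I$ be the initial configuration on input $w$, and let $p^*$ be the place that indicates acceptance.

A move of the machine replaces two places, those of the cells that the head leaves and enters, by two other places. List all these replacements and their inverses as \emph{rules} $1,\dots,m$. Rule $t$ replaces the two-element set $\pre(t)$ by the disjoint two-element set $\post(t)$. Its effect is $v_t=\chi_{\post(t)}-\chi_{\pre(t)}$, and
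\begin{equation}\label{eq:zero}
 v_1+\dots+v_m=0 .
\end{equation}
A rule turns any configuration containing $\pre(t)$ into its successor or into a predecessor. A configuration and its successor have the same outcome. Hence the rules lead from $I$ to a configuration containing $p^*$ if and only if $w\in\Lang$.

\emph{The construction.}
The ladder has $L=7m+4$ steps. It has one class for each place, a \emph{fuel} class $f$, and a \emph{guard} class $g$. Class $x$ contains disjoint sets $A_x$ and $B_x$, with $|A_x|=4L$, $|B_g|=1$, and $|B_x|=m+1$ for $x\ne g$. The \emph{value} of $x$ is the number of present elements of $B_x$. The class of a place $p$ also contains a \emph{latch} $\lambda_{t,p}$ for each rule $t$ with $p\in\post(t)$. There are no other elements. Figure~\ref{fig:steps} lists the four kinds of steps.

\begin{figure}[ht]
\centering
\begin{tabular}{|l|c|c|l|l|}
\hline
step & $U$ & $D$ & ascending & descending\\
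\hline
$\dec(x)$ & $A_x$ & $B_x$ & keeps the value & lowers the value by $1$\\
$\inc(x)$ & $B_x$ & $A_x$ & raises the value by $1$ & keeps the value\\
$\low(t,p)$ & $A_p\cup B_p$ & $\{\lambda_{t,p}\}$ & may raise the value by $1$ & removes the latch\\
$\high(t,p)$ & $\{\lambda_{t,p}\}$ & $A_p\cup B_p$ & adds the latch & may lower the value by $1$\\
\hline
\end{tabular}
\caption{The steps of the ladder. The remaining latches are assigned in the text.}\label{fig:steps}
\end{figure}

From bottom to top, the steps are
\[
 \dec(p^*),\quad \inc(f),\quad \dec(g),\quad \text{block }1,\ \dots,\ \text{block }m,\quad \inc(g).
\]
Block $t$ begins with $\low(t,p)$ for the two places $p\in\post(t)$. Then comes its \emph{middle}, which consists of $\dec(p)$ for the two places $p\in\pre(t)$ and $\dec(f)$. It ends with $\high(t,p)$ for the two places $p\in\post(t)$. No step of class $p$ lies between $\low(t,p)$ and $\high(t,p)$. We put $\lambda_{t,p}$ into $U$ for all steps of class $p$ above $\high(t,p)$, and into $D$ for all steps of class $p$ below $\low(t,p)$.

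The start set contains all latches and half of each $A_x$. The guard has value $1$ and the fuel has value $m$. Place $p$ has value $\chi_I(p)+K_p$, where $K_p$ is the number of rules with $p\in\post(t)$. By~\eqref{eq:zero}, $K_p$ is also the number of rules with $p\in\pre(t)$.

Two facts hold along every walk. First, $\lambda_{t,p}$ is present whenever the walk is above $\high(t,p)$, and absent whenever it is below $\low(t,p)$. Indeed, as long as this is true, no latch can move at a step other than its own two. Ascending $\high(t,p)$ must then add $\lambda_{t,p}$, and descending $\low(t,p)$ must remove it, so the statement remains true. Second, each $A_x$ always has both present and absent elements. The number of present elements of the class stays within $L$ of its initial value, and the class has at most $2m+1<L$ elements outside $A_x$. So the steps behave exactly as in Figure~\ref{fig:steps}.

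A \emph{checkpoint} is a moment just after a descent of $\dec(g)$. At a checkpoint the walk is on floor $2$, the guard has value $0$, and all latches are absent. A \emph{round} is the part of a walk from one checkpoint to the next.

\emph{If $w\in\Lang$, the ladder is solvable.}
We never lower a value at a $\high$ step, and always raise it at a $\low$ step. Descending straight from the start gives a checkpoint with place values $\chi_I$. Suppose that the place values at a checkpoint are $\chi_C$ and that rule $t$ turns $C$ into $C'$. Go down and up the step $\inc(f)$ until the fuel has value $m+1$. Then climb to the top, with one detour: after ascending block $t$, descend it and ascend it again. The detour is possible because $\pre(t)\subseteq C$. No value exceeds $m+1$, and at the top place $p$ has value $\chi_{C'}(p)+K_p$. Descending straight down uses the remaining $m$ units of fuel and gives a checkpoint with place values $\chi_{C'}$. Once $p^*$ has value $1$ at a checkpoint, we descend to floor $0$.

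\emph{If the ladder is solvable, then $w\in\Lang$.}
The start position can be obtained by climbing straight up from a position on floor $2$ with place values $\chi_I$, guard value $0$ and no latches. We prepend this climb to a solving walk and regard its beginning as a checkpoint. We also end the walk when it first reaches floor $0$. We claim that at every checkpoint the vector of place values is at most $\chi_C$, coordinatewise, for some configuration $C$ reachable from $I$ by rules.

Consider a round. Let $n_t$ be the number of times that it passes through the entire middle of block $t$ from above to below. Each such passage descends each of the three steps of the middle at least once. The round must visit the top to raise the guard, so $n_t\ge1$ for all $t$. After the round ascends $\dec(g)$, it stays above this step until its last move, and so it gains no more fuel. Hence $\sum_tn_t\le m+1$.

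The value of a place $p$ rises only when some $\low(t,p)$ is ascended. At that moment $\lambda_{t,p}$ is absent. Before the walk can descend this step again, it must ascend $\high(t,p)$ and then pass down through the middle of block $t$. The round ends below all blocks, so it ascends $\low(t,p)$ at most $n_t$ times. If the place values are at most $\chi_C$ before the round, they are therefore at most $\chi_C+\sum_tn_tv_t$ after it.

All $n_t$ equal $1$, except that one of them may equal $2$. By~\eqref{eq:zero}, the bound is $\chi_C$ or $\chi_C+v_t$ for a single rule $t$. In the second case $\pre(t)\subseteq C$, since values are non-negative. Then $\chi_C+v_t=\chi_{C'}$ for the configuration $C'$ obtained by rule $t$. This proves the claim.

The last move of the walk descends $\dec(p^*)$, and no place has changed its value between the last checkpoint and this move. So $p^*\in C$ for a reachable configuration $C$, and $w\in\Lang$.
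\end{proof}

The next lemma merges the classes into one tie-free game. Players of the wrong class will be able to move at a step, but any such move causes a loss that cannot be recovered.

\begin{lemma}\label{lem:merge}
Given a ladder, one can construct in polynomial time a tie-free game $G$ with player set $X$ such that the state $X$ is not a Nash equilibrium, and $\emptyset$ is reachable from $X$ if and only if the ladder is solvable.
\end{lemma}

\begin{proof}
We first extend the ladder in three ways. Directly above floor $L$, add a step with $U=\emptyset$ that belongs to a new class with a single element. This step cannot be ascended. Above it, add one step for each old element $x\notin S_0$, in the class of $x$. These steps are to remove those elements in a fixed order. For each of them, let $U$ consist of the elements of its class that should be present just after it is descended. Finally, below floor $0$, add steps with $U=\emptyset$ until every class has exactly as many steps as elements. The condition on $S_0$ makes this possible.

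Let $X$ now denote the set of all elements, and renumber the steps $1,\dots,|X|$. Start at the new top with the set $X$. The walk is forced until it reaches the old top floor with the set $S_0$, and it can never return above that floor. From the old bottom floor it can always descend to $\emptyset$. So the extended ladder leads from $X$ to $\emptyset$ if and only if the given ladder is solvable. In the extended ladder the floor always equals $|S|$.

Define $G$ by the sets
\[
 \widehat U_k=U_k\cup\bigcup_{i<\cl(k)}X_i .
\]
The moves of the extended ladder are exactly the moves of $G$ in which the mover belongs to the class of the step. In particular, $X$ is not a Nash equilibrium. Write $\cl(x)$ for the index of the class of $x$, and let
\[
 \Psi(S)=\sum_{x\in S}\cl(x)-\sum_{k=1}^{|S|}\cl(k).
\]
In $G$, ascending step $k$ adds a player with $\cl(x)\le\cl(k)$, and descending it removes a player with $\cl(x)\ge\cl(k)$. Hence $\Psi$ never increases, and it stays the same only if $\cl(x)=\cl(k)$. Every class has as many steps as elements, so $\Psi(X)=0=\Psi(\emptyset)$. Thus every path from $X$ to $\emptyset$ in $G$ is a walk of the extended ladder.
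\end{proof}

The game $G$ may get stuck after a wrong move. It remains to let the players start again.

\begin{proof}[Proof of Theorem~\ref{thm:anon}]
Let $G$ be the game obtained from Lemmas~\ref{lem:ladder} and~\ref{lem:merge}, and let $n=|X|$. Add an \emph{anchor} player $o$ and a set $Z$ of $n+1$ \emph{ballast} players. Let $s=X\cup\{o\}$, and define a tie-free game by
\[
 U'_1=\emptyset,\qquad
 U'_{k+1}=\widehat U_k\cup Z\cup\{o\}\quad(1\le k\le n),\qquad
 U'_{n+2}=s,\qquad
 U'_k=\emptyset\quad(k>n+2).
\]
The state $\emptyset$ is a Nash equilibrium. The state $s$ is not, since adding $o$ to both ends of a move of $G$ gives a move of the new game.

Every non-empty state can reach $s$. On levels $1,\dots,n$ we can ascend by adding a ballast player. Above level $n+2$ we can descend by removing anyone. On level $n+2$ some ballast player is present and can be removed. So we can reach level $n+1$. As long as the state there differs from $s$, we use step $n+2$ to add a missing member of $s$ and then remove a ballast player.

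If $G$ has a path from $X$ to $\emptyset$, the new game has a path from $s$ to $\{o\}$ and then to $\emptyset$. Conversely, take a path from $s$ to $\emptyset$ and stop it when it first reaches level $1$. It uses only the steps $2,\dots,n+2$, none of which can remove $o$, so it ends in $\{o\}$. After its last visit to level $n+1$ it uses only the steps $2,\dots,n+1$, none of which can remove a ballast player. So no ballast player is present from that visit on. The state at that visit is therefore $s$, and deleting $o$ from the rest of the path gives a path from $X$ to $\emptyset$ in $G$.

Hence $\emptyset$ is reachable from $s$ if and only if $w\in\Lang$. If it is reachable from $s$, it is reachable from every state, which is (Y). If it is not, every state reachable from $s$ is non-empty and can return to $s$, which is (N).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARV08}
H.~Ackermann, H.~R\"oglin, and B.~V\"ocking.
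\newblock On the impact of combinatorial structure on congestion games.
\newblock {\em Journal of the ACM}, 55(6), 2008.

\bibitem{AS08}
H.~Ackermann and A.~Skopalik.
\newblock Complexity of pure Nash equilibria in player-specific network congestion games.
\newblock {\em Internet Mathematics}, 5(4):323--342, 2008.

\bibitem{BFH07}
F.~Brandt, F.~Fischer, and M.~Holzer.
\newblock Symmetries and the complexity of pure Nash equilibrium.
\newblock In {\em STACS}, pages 212--223, 2007.

\bibitem{CGGPW20}
G.~Christodoulou, M.~Gairing, Y.~Giannakopoulos, D.~Po\c{c}as, and C.~Waldmann.
\newblock Existence and complexity of approximate equilibria in weighted congestion games.
\newblock In {\em ICALP}, 2020. arXiv:2002.07466.

\bibitem{DS08}
J.~Dunkel and A.~S. Schulz.
\newblock On the complexity of pure-strategy Nash equilibria in congestion and local-effect games.
\newblock {\em Mathematics of Operations Research}, 33(4):851--868, 2008.

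\bibitem{EFSW13}
R.~Engelberg, A.~Fabrikant, M.~Schapira, and D.~Wajc.
\newblock Best-response dynamics out of sync: complexity and characterization.
\newblock In {\em EC}, pages 379--396, 2013.

\bibitem{FP08}
A.~Fabrikant and C.~H. Papadimitriou.
\newblock The complexity of game dynamics: BGP oscillations, sink equilibria, and beyond.
\newblock In {\em SODA}, pages 844--853, 2008.

\bibitem{FKS05}
D.~Fotakis, S.~Kontogiannis, and P.~Spirakis.
\newblock Selfish unsplittable flows.
\newblock {\em Theoretical Computer Science}, 348:226--239, 2005.

\bibitem{GMV05}
M.~Goemans, V.~S. Mirrokni, and A.~Vetta.
\newblock Sink equilibria and convergence.
\newblock In {\em FOCS}, 2005.

\bibitem{HMPP24}
R.~Hakim, J.~Milionis, C.~Papadimitriou, and G.~Piliouras.
\newblock Swim till you sink: computing the limit of a game.
\newblock arXiv:2408.11146, 2024.

\bibitem{HK12}
T.~Harks and M.~Klimm.
\newblock On the existence of pure Nash equilibria in weighted congestion games.
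\newblock {\em Mathematics of Operations Research}, 37(3):419--436, 2012.

\bibitem{HKM11}
T.~Harks, M.~Klimm, and R.~H. M\"ohring.
\newblock Characterizing the existence of potential functions in weighted congestion games.
\newblock {\em Theory of Computing Systems}, 49:46--70, 2011.

\bibitem{HD05}
R.~A. Hearn and E.~D. Demaine.
\newblock PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation.
\newblock {\em Theoretical Computer Science}, 343:72--96, 2005.

\bibitem{JLSW17}
A.~D. Jaggard, N.~Lutz, M.~Schapira, and R.~N. Wright.
\newblock Dynamics at the boundary of game theory and distributed computing.
\newblock {\em ACM Transactions on Economics and Computation}, 2017. arXiv:1509.02955.

\bibitem{JLL77}
N.~D. Jones, L.~H. Landweber, and Y.~E. Lien.
\newblock Complexity of some problems in Petri nets.
\newblock {\em Theoretical Computer Science}, 4:277--299, 1977.

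\bibitem{LP82}
H.~R. Lewis and C.~H. Papadimitriou.
\newblock Symmetric space-bounded computation.
\newblock {\em Theoretical Computer Science}, 19:161--187, 1982.

\bibitem{Liu26}
Z.~Liu.
\newblock The complexity of exact and approximate Nash equilibria in anonymous games.
\newblock arXiv:2610.16848v1, 2026.

\bibitem{MS09}
V.~S. Mirrokni and A.~Skopalik.
\newblock On the complexity of Nash dynamics and sink equilibria.
\newblock In {\em EC}, 2009. arXiv:0902.0382.

\bibitem{PS06}
P.~N. Panagopoulou and P.~G. Spirakis.
\newblock Algorithms for pure Nash equilibria in weighted congestion games.
\newblock {\em ACM Journal of Experimental Algorithmics}, 11, 2006.

\bibitem{R73}
R.~W. Rosenthal.
\newblock A class of games possessing pure-strategy Nash equilibria.
\newblock {\em International Journal of Game Theory}, 2:65--67, 1973.

\end{thebibliography}
\end{document}
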